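\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.8in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\gain}{\mathfrak g}
\newcommand{\sv}{\mathfrak s}
\newcommand{\M}{\mathsf M}
\newcommand{\X}{\mathsf X}
\newcommand{\Fm}{F_{\min}}
\newcommand{\tW}{\widetilde W}
\newcommand{\ul}{\underline u}
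\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2em}
\title{Solvability of mixed complex Hessian equations\\ on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study complex Hessian type equations of degree $d$ in which the form $\chi^{n-d}$ is replaced by a product of different $(1,1)$-forms. These equations are not functions of the eigenvalues with respect to any metric. For strongly strictly right-Noetherian polynomials with variable coefficients, in every degree and dimension, we prove that a smooth solution exists if and only if there is a $\CC$-subsolution at the slope. For the homogeneous equation in the conjecture of Li and Xiao we obtain a $C^{1,\alpha}$ solution in every degree. The main step is a $C^{1,\alpha}$ estimate that does not pass through an estimate of Hou--Ma--Wu type.
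\end{abstract}

\tableofcontents

\section{Introduction}
Let $(X,\chi)$ be a compact connected Hermitian manifold of dimension $n$, and let $2\le d\le n$. Given a smooth real $(1,1)$-form $\omega_0$, put $\omega_u=\omega_0+\ii\partial\bar\partial u$. Let
\[
\Omega=\chi_1\wedge\dots\wedge\chi_{n-d}
\]
be a product of smooth real $(1,1)$-forms that are \emph{sequentially positive}. This means that at every point $\chi_{j+1}$ lies in the open G\aa rding cone of the hyperbolic polynomial
\[
h_j(A)=A^{n-j}\wedge\chi_1\wedge\dots\wedge\chi_j/\chi^n ,
\]
the cone of $h_0$ being the positive forms; see \cite{Zh,Li}. Any $n-d$ Hermitian metrics have this property. We write $\Gamma$ for the open cone of $h=h_{n-d}$. To a monic polynomial $p_z(s)=s^d-\sum_{k<d}a_k(z)s^k$ we attach the \emph{mixed Hessian equation}
\begin{equation}\label{eq:main}
\omega_u^d\wedge\Omega=\sum_{k=0}^{d-1}a_k(z)\,\omega_u^k\wedge\chi^{d-k}\wedge\Omega .
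\end{equation}

\begin{assumption}\label{ass}
The $a_k$ are smooth, and each $p_z$ is strongly strictly right-Noetherian: the largest real roots $r_j$ of $p_z^{(j)}$ exist and satisfy $r_0>r_1>\dots>r_{d-1}$.
\end{assumption}

The following equations satisfy this assumption.
\begin{enumerate}
\item The mixed $2$-Hessian equation $\omega_u^2\wedge\Omega=e^G\chi^2\wedge\Omega$.
\item The mixed quotient equations $\omega_u^d\wedge\Omega=e^G\omega_u^l\wedge\chi^{d-l}\wedge\Omega$ with $l=d-1$ or $l=d-2$. The first is a mixed $J$-equation.
\item Every equation \eqref{eq:main} with all $a_k\ge0$ and $a_{d-2}>0$.
\item The mixed deformed Hermitian--Yang--Mills equation
$\operatorname{Im}\bigl(e^{-\ii\vartheta}(\omega_u+\ii\chi)^d\bigr)\wedge\Omega=0$ with $0<\vartheta(z)<\pi$.
\end{enumerate}

When $\Omega=\chi^{n-d}$, the operator is \emph{spectral}: it depends only on the eigenvalues of $\chi^{-1}\omega_u$. After Yau's theorem \cite{Yau}, the spectral theory was built on the second order estimate of Hou, Ma and Wu \cite{HMW}, the Liouville theorem of Dinew and Ko\l odziej \cite{DK}, and the $\CC$-subsolutions of Sz\'ekelyhidi \cite{Sz}. Guo and Song \cite{GS1} identified the normalizing constant as a slope. Direct gradient estimates for spectral equations were found recently in \cite{CL,GS2}.

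Right-Noetherian polynomials are due to Lin, who solved the equations of top degree \cite{Lin1,Lin2}. Using the convexity theory of \cite{FM1,FM2}, the spectral equations of all degrees were solved by Fang and Ma \cite{FM3} on K\"ahler manifolds, and by Liu and Xu \cite{LX} on Hermitian manifolds with variable coefficients. Numerical criteria are proved in \cite{CNX,FLZZ}.

Much less is known without unitary symmetry. Fang and Ma solved a class of equations with leading term $\omega_u^n$ \cite{FM4}, and $L^\infty$ estimates hold in great generality \cite{FMW}. Solvability with other form-valued coefficients is posed as an open problem in \cite{FM3}, where the second order estimate is named as the missing step. The homogeneous mixed equation was suggested by Xiao \cite{Xiao}. Its smooth solvability on K\"ahler manifolds was conjectured by Li and by Xiao; see \cite{Li}, where it is recorded as known in the spectral and linear cases.

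\subsection{Hermitian case}
Define the G\aa rding eigenvalues $\mu_1\ge\dots\ge\mu_d$ of a real $(1,1)$-form $A$ by
$(A+t\chi)^d\wedge\Omega=\prod_i(t+\mu_i)\,\chi^d\wedge\Omega$. Let $\Pol_d(p_z)$ be the symmetric multi-affine polarization of $p_z$ on $\R^d$, and let $\Upsilon_{p_z}$ be the component of $\{\Pol_d(p_z)>0\}$ that contains the large diagonal points. Put
\[
P_z(A)=\Pol_d(p_z)(\mu(A)),\qquad
\CC_z=\{A:\mu(A)\in\overline{\Upsilon_{p_z}}\},\qquad
\Phi_z(A)=\max\{t:A-t\chi\in\CC_z\}.
\]
Equation \eqref{eq:main} reads $P_z(\omega_u)=0$, and its elliptic branch is $\Phi_z(\omega_u)=0$. The \emph{slope} is
\[
\sigma=\inf_{v\in C^\infty(X)}\max_X\Phi_z(\omega_v).
\]
A smooth function $\ul$ is a \emph{$\CC$-subsolution at $c$} if, for every $z$ and every nonzero covector $\theta$ at $z$, we have $\Phi_z(\omega_{\ul}+t\ii\theta\wedge\bar\theta)>c$ for large $t$.

\begin{theorem}\label{thm:herm}
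Under Assumption~\ref{ass}, the following are equivalent:
\begin{enumerate}
\item There are $u\in C^\infty(X)$ and $c\in\R$ such that $\omega_u-c\chi$ lies in $\partial\CC_z$ at every point, and hence satisfies \eqref{eq:main}.
\item There is a $\CC$-subsolution at $\sigma$.
\end{enumerate}
In this case $u$ is unique modulo constants, and $c=\sigma=\sup_v\min_X\Phi_z(\omega_v)$.
\end{theorem}

None of the forms is assumed to be closed, and the $\chi_j$ need not be close to one another. We normalize by translation rather than radially, so the condition $a_{d-1}\ge0$ of \cite{LX} is not needed. On the other hand, \cite{LX} allows the lower roots to coincide when $\Omega=\chi^{n-d}$.

\subsection{K\"ahler case}
\begin{theorem}\label{thm:kahler}
Suppose that Assumption~\ref{ass} holds, that $\chi,\Omega,\omega_0$ are closed, that $a_1,\dots,a_{d-1}$ are constant, and that $\int_XP_z(\omega_0)\,\chi^d\wedge\Omega=0$. The following are equivalent:
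\begin{enumerate}
\item Equation \eqref{eq:main} has a smooth solution with $\omega_u\in\partial\CC_z$ at every point.
\item There is a smooth $\ul$ such that, for $1\le r\le d-1$, the form
\[
\frac{d!}{(d-r)!}\,\omega_{\ul}^{d-r}\wedge\Omega-\sum_{k=r}^{d-1}\frac{k!}{(k-r)!}\,a_k\,\omega_{\ul}^{k-r}\wedge\chi^{d-k}\wedge\Omega
\]
is positive on every complex tangent subspace of codimension $r$.
\end{enumerate}
\end{theorem}

\subsection{The homogeneous equation}
For $d\ge3$ the polynomial $s^d-e^G$ lies on the boundary of the class in Assumption~\ref{ass}. Our main estimate remains uniform as this boundary point is approached.

\begin{theorem}\label{thm:hom}
Let $(X,\chi)$ be Hermitian, let $\omega_0\in\Gamma$ at every point, and let $G\in C^\infty(X)$.
\begin{enumerate}
\item For every small $\varepsilon>0$ there are $u_\varepsilon\in C^\infty(X)$ and $c_\varepsilon\in\R$ with $\omega_{u_\varepsilon}\in\Gamma$ and
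\[
\omega_{u_\varepsilon}^d\wedge\Omega=\varepsilon^2\omega_{u_\varepsilon}^{d-2}\wedge\chi^2\wedge\Omega+e^{G+c_\varepsilon}\chi^d\wedge\Omega .
\]
\item There are $\alpha>0$ and $C$, independent of $\varepsilon$, with $\|u_\varepsilon-\sup u_\varepsilon\|_{C^{1,\alpha}}+|c_\varepsilon|\le C$. Consequently, for some constant $c$, the equation
\begin{equation}\label{eq:hom}
\omega_u^d\wedge\Omega=e^{G+c}\chi^d\wedge\Omega,\qquad\omega_u\in\Gamma,
\end{equation}
has a viscosity solution $u\in C^{1,\alpha}(X)$.
\item If $d=2$, then \eqref{eq:hom} has a smooth solution.
\end{enumerate}
If $\chi,\Omega,\omega_0$ are closed and $\int_X\omega_0^d\wedge\Omega=\int_Xe^G\chi^d\wedge\Omega$, then $c=0$.
\end{theorem}

For $d\ge3$ we do not prove that the solution of \eqref{eq:hom} is smooth, so the conjecture of Li and Xiao itself remains open in those degrees. The exponent $\alpha$ comes from a compactness argument and is not explicit.

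\medskip
We outline the method. In the spectral case, the third order term produced by the logarithm of the largest eigenvalue is cancelled by concavity. For a mixed operator, rotating an eigenspace changes the coefficients, and a cross term remains. We apply the maximum principle instead to $\log(u_\varrho-u)$, where $u_\varrho$ is a mollification whose radius varies with the point, as in the work of Kiselman and Demailly \cite{Kis,Dem}. The cross term then becomes the first moment of the complex Hessian in the elliptic directions.

To make this moment vanish, we add to the test function a small bounded functional of the rescaled solution. One part of the functional shows that a nonzero moment forces the blow-up limit to be invariant along a real direction, and so convex along the conjugate direction. A second part shows that this is incompatible with the equation, because a convex function of linear growth is almost affine far out.

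Section~\ref{sec:prel} collects algebraic facts. Sections~\ref{sec:ell} and~\ref{sec:support} determine the ellipticity of the operator and compare it at nearby points. Sections~\ref{sec:holder}--\ref{sec:c2} contain the a priori estimates, and Section~\ref{sec:proofs} proves the theorems.

\section{Preliminary}\label{sec:prel}
Throughout, $\Theta=\ii\theta\wedge\bar\theta$ denotes the rank one form attached to a covector $\theta$. The ordinary eigenvalues of $A$ with respect to $\chi$ are $\lambda_1\ge\dots\ge\lambda_n$.

\subsection{Right-Noetherian polynomials}
We use the following results of Lin \cite{Lin1} and Fang--Ma \cite{FM1,FM2}; see also \cite[Sections 4 and 5]{LX}.

\begin{lemma}\label{lem:RN}
Let $q$ be monic of degree $e\ge2$, with largest derivative roots $r_0>r_1\ge\dots\ge r_{e-1}$. Put $Q=\Pol_e(q)$ and $\Upsilon^1=\{\partial_IQ>0:1\le|I|<e\}$.
\begin{enumerate}
\item $\Upsilon_q=\Upsilon^1\cap\{Q>0\}$, and $\overline{\Upsilon_q}$ is given by the corresponding weak inequalities.
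\item $\Upsilon_q$ is convex, symmetric and stable under increasing the coordinates. The function $Q^{1/e}$ is concave on it.
\item $Q\le q(r_1)<0$ on $\partial\Upsilon^1$. In particular $\overline{\Upsilon_q}\subset\Upsilon^1$.
\end{enumerate}
\end{lemma}

Note that $\partial_1Q=\Pol_{e-1}(q'/e)$ and $\Upsilon_q\subset(r_{e-1},\infty)^e$.

\subsection{Hyperbolic polynomials and restriction}
Let $k$ be a hyperbolic polynomial with open cone $\Gamma(k)$, and let $\mu_i$ be its eigenvalues with respect to some $E\in\Gamma(k)$. We recall three facts \cite{Gar,HL,BGLS}.
\begin{enumerate}
\item[(G1)] The $\mu_i$ do not decrease when an element $Y$ of $\overline{\Gamma(k)}$ is added.
\item[(G2)] If also $\partial_Yk\not\equiv0$, then $\partial_Yk$ is hyperbolic, its cone contains $\Gamma(k)$, and its eigenvalues interlace those of $k$. Moreover $(\partial_Yk/k)(A+tE)=\sum_ic_i/(t+\mu_i(A))$, where the $c_i\ge0$ are not all zero.
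\item[(G3)] A symmetric convex function of $\mu(A)$, possibly with infinite values, is convex in $A$.
\end{enumerate}

It follows that $\CC_z$ is convex and stable under adding semipositive forms, and that $P_z^{1/d}$ is concave on it. By Lemma~\ref{lem:RN}, $\Phi_z(A)$ is continuous in $(z,A)$ and is a simple zero of $t\mapsto P_z(A-t\chi)$. So $\Phi$ is smooth, and it is concave in $A$.

Differentiating $h_j$ in the direction $\Theta$ gives a positive multiple of the same polynomial for the restrictions to $\ker\theta$. By (G2) and induction on $j$, the $\chi_j$ therefore remain sequentially positive on every subspace $K$ of codimension $r\le d$. In particular $\Omega$ is positive on $(n-d)$-planes. On $K$ we get a hyperbolic polynomial $h_K$ of degree $d-r$, with cone $\Gamma_K$.

Let $\theta_1,\dots,\theta_r$ be orthonormal covectors that annihilate $K$. Denote by $P_K(A)$ the coefficient of $x_1\cdots x_r$ in $P(A+\sum x_i\Theta_i)$. It depends only on $A|_K$, and it is a positive multiple of $\Pol_{d-r}(p^{(r)})(\mu(A|_K))$. For $r<d$, let $\CC_K$ be the closed convex set that $p^{(r)}$ defines on $K$. By interlacing, restriction maps $\CC_{K'}$ into $\CC_K$ when $K\subset K'$, and it maps interiors into interiors.

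If $K=\ker\theta$ is a hyperplane in $K'$, then $h_{K'}(A+t\Theta)=h_{K'}(A)+ct\,h_K(A)$ with $c>0$. Hence
\begin{equation}\label{eq:limit-eig}
\mu_1(A+t\Theta)\to\infty,\qquad \mu_{i+1}(A+t\Theta)\nearrow\mu_i(A|_K)\qquad(t\to\infty).
\end{equation}

\begin{lemma}\label{lem:cone}
A function $\ul$ is a $\CC$-subsolution at $0$ if and only if $P_K(\omega_{\ul})>0$ for all $K$ with $1\le\operatorname{codim}K\le d-1$.
\end{lemma}
\begin{proof}
Put $A=\omega_{\ul}$. For a subsolution, $A|_H$ is interior to $\CC_H$ for every hyperplane $H$, and the inequalities follow by further restriction. Conversely, the inequalities give $P_H(A+t\chi)>0$ for $t\ge0$, by expanding in the diagonal entries. So $\mu(A|_H)\in\Upsilon_{p'}$. By \eqref{eq:limit-eig}, $\Pol_d(p)$ and all its nonzero derivatives are positive at $\mu(A+t\Theta)$ for large $t$.
\end{proof}

The next lemma is a variant of Renegar's description of the faces of derivative cones \cite{Ren}.

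\begin{lemma}\label{lem:face}
Let $K=\ker\theta$ be a hyperplane in $K'$, with $\dim K\ge n-d$. If $A\in\overline{\Gamma_{K'}}$ and $h_{K'}(A)=h_K(A)=0$, then $A\ge0$ on $K'$.
\end{lemma}
\begin{proof}
Work on $K'$. We show by descending induction on $j$ that $A\in\overline{\Gamma(h_j)}$ and $h_j(A)=\partial_\Theta h_j(A)=0$. Assume this for $j+1$, and recall that $h_{j+1}$ is a multiple of $\partial_{\chi_{j+1}}h_j$.

If $h_j(A)\ne0$, then $(\partial_\Theta h_j/h_j)(A+t\chi_{j+1})$ has zero derivative at $t=0$. This contradicts (G2), so $h_j(A)=0$. The same argument applies to $A+\Theta$, so $\partial_\Theta h_j(A)=0$. If $h_j$ had a negative eigenvalue at $A$ with respect to $\chi_{j+1}$, then so would $h_{j+1}$, by Rolle's theorem. This completes the induction, and the case $j=0$ is the assertion.
\end{proof}

\begin{lemma}\label{lem:size}
For $A\in\overline\Gamma$ we have $\lambda_d\ge0$, $\lambda_n\ge-C\lambda_d$ and $A\wedge\chi^{d-1}\wedge\Omega\ge c|A|\chi^n$.
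\end{lemma}
\begin{proof}
Restrict to the span $K$ of the last $n-d+1$ eigenvectors. There $0\le h_K(A)=\sum_{i\ge d}c_i\lambda_i$ with $C^{-1}\le c_i\le C$. This gives the first two claims.

Suppose that $\sum\mu_i(A)=0$. Then $\mu(\pm A)=0$. Since $d\ge2$, interlacing and Lemma~\ref{lem:face} give $\pm A\ge0$, so $A=0$. The last claim follows by compactness.
\end{proof}

\section{Ellipticity of the mixed operator}\label{sec:ell}
To treat all three theorems together we introduce a parameter $0<\varepsilon\le1$. In Sections~\ref{sec:ell}--\ref{sec:c1a}, the objects $P,P_K,\CC,\CC_K$ belong to the polynomial
$p^\varepsilon_z(s)=\varepsilon^dp_z(s/\varepsilon)$. Let $f$ be either $0$ or a positive smooth function, and put
\[
\DD_z=\{A\in\CC_z:P_z(A)\ge f(z)\}.
\]
This is the convex set attached to $p^\varepsilon_z-f(z)$, which again satisfies Assumption~\ref{ass}.

Constants may depend on $\chi$, the $\chi_j$, the coefficients of $p_z$, and $\|\log f\|_{C^2}$ when $f>0$. They are uniform when the coefficients vary in a compact family, and they never depend on $\varepsilon$.

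For $A\in\partial\DD_z$ define
\[
m=m(A)=\max\{\varepsilon,\lambda_d\},\qquad \ell_i=\max\{\lambda_i,m\},\qquad \Pi=\ell_1\cdots\ell_{d-1},\qquad \pi=f/\Pi .
\]
Lemma~\ref{lem:size} gives $A\ge-Cm\chi$. Also $f=P(A)\le Cm\Pi$, so $\pi\le Cm$. Since $\pi\le fm^{1-d}$, it follows that $\pi\le C$.

In the next lemma we also allow $\varepsilon=0$. Then $P_K$ is a positive multiple of $h_K$, and $\CC_K=\overline{\Gamma_K}$.

\begin{lemma}\label{lem:strict}
Let $K$ have codimension $d-e$ with $e\ge1$, and let $A\in\CC_K$. If $\varepsilon=0$, assume that $A$ has at least $e$ positive eigenvalues.
\begin{enumerate}
\item $P_{K''}(A)>0$ for every hyperplane $K''\subset K$.
\item If $P_K(A)=0$ and $K$ is a hyperplane in $K'$, then $P_{K'}(\tilde A)<0$ for every extension $\tilde A$ of $A$ to $K'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (ii), write $K=\ker\theta$ and $\tilde A_t=\tilde A+t\Theta$. Since $P_K(A)=0$, the number $P_{K'}(\tilde A_t)$ does not depend on $t$. Let $\nu=\mu(A)$.

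First let $\varepsilon>0$. Write the polarization that defines $P_{K'}$ as $Q=\mu_1Q_1(\mu')+Q_0(\mu')$. For large $T$, the point $(T,\nu)$ lies in $\partial\Upsilon^1$ and $Q_1(\nu)=0$. So $Q_0(\nu)<0$ by Lemma~\ref{lem:RN}. The gradient of $Q_1$ is positive near $\nu$, so \eqref{eq:limit-eig} gives $Q_1(\mu'(\tilde A_t))\le0$ for large $t$. This proves (ii). For (i), we know that $P_{K''}(A)\ge0$. If equality held, then $e\ge2$, and (ii) for the pair $K''\subset K$ would give $P_K(A)<0$.

Now let $\varepsilon=0$. A semipositive form of rank at least $e$ has $h_K>0$. So if $h_K(A)=0$, then $A$ is not semipositive. If $h_{K''}(A)=0$, then $A$ lies on $\partial\Gamma_K$, and this contradicts Lemma~\ref{lem:face}. Hence (i) holds.

In (ii), part (i) and interlacing show that $\nu_e=0$ is a simple eigenvalue. For large $t$ the first $e$ eigenvalues of $\tilde A_t$ are then positive, and the last one is at most $0$. If the last one were $0$, Lemma~\ref{lem:face} would give $A\ge0$. So it is negative.
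\end{proof}

We regard $dP(A)$ as the Hermitian form $\theta\mapsto P(A+\Theta)-P(A)$ on covectors.

\begin{proposition}\label{prop:ell}
Let $A\in\partial\DD_z$. In a unitary frame that diagonalizes $A$,
\[
\frac{dP(A)}{\Pi}\ge c\,\mathsf D,\qquad \mathsf D=\operatorname{diag}\Bigl(\frac{m^2}{\ell_i^2}+\frac{\pi}{\ell_i}\Bigr).
\]
\end{proposition}
\begin{proof}
Suppose that the inequality fails along a sequence with $c\to0$. Replacing $A,\varepsilon,f$ by $A/m,\varepsilon/m,f/m^d$, we may assume that $m=1$. Pass to a subsequence along which the points, the frames and $\varepsilon\in[0,1]$ converge, and
\[
A=\X\oplus\mathsf Z,\qquad \X=\operatorname{diag}(\lambda_1,\dots,\lambda_r),\qquad\lambda_r\to\infty,\qquad \mathsf Z\to A_K .
\]
Here $0\le r\le d-1$, and $K$ is spanned by the last $n-r$ frame vectors. The limit $A_K$ satisfies the hypotheses of Lemma~\ref{lem:strict}: if $\varepsilon\to0$, its $(d-r)$-th eigenvalue is $1$.

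Since $P$ is a linear combination of minors, we have the following rule. If the eigenvalues of the block on $K^\perp$ tend to $+\infty$ and all other entries stay bounded, then $P$ divided by the determinant of that block equals $P_K+o(1)$. In particular $\vartheta:=f/\det\X\to P_K(A_K)$.

Fix $(\zeta,\beta)\in\C^r\times\C^{n-r}$ and take $\theta=(\X\zeta,\beta)$. We claim that
\begin{equation}\label{eq:dP}
\frac{dP(A)[\theta]}{\det\X}=\vartheta\,\zeta^*\X\zeta+Q(\zeta,\beta)+o(1),
\end{equation}
where $Q(0,\beta)=|\beta|^2P_{\ker\beta}(A_K)$ and, for $\zeta\ne0$, $Q(\zeta,\beta)=-|\zeta|^2P_{K'}(\tilde A)$. Here $K'=\C\zeta\oplus K$ and $\tilde A$ is an extension of $A_K$.

The case $\zeta=0$ follows from the rule. For $\zeta\ne0$, put $\tau=\zeta^*\X\zeta$ and $A^\sharp=A-\Theta/\tau$. Then $dP(A)[\theta]=\tau(f-P(A^\sharp))$. The upper block $\X-\X\zeta\zeta^*\X/\tau$ of $A^\sharp$ has kernel $\C\zeta$. Its other eigenvalues are at least $\lambda_r$, and their product is $|\zeta|^2\det\X/\tau$. The remaining entries of $A^\sharp$ are bounded, and $A^\sharp|_{K'}$ converges to an extension of $A_K$. The rule, applied to $K'$, gives \eqref{eq:dP}.

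Pointwise convergence of Hermitian forms is uniform on bounded sets. So $Q$ is a Hermitian form, and the error in \eqref{eq:dP} is $o(|\zeta|^2+|\beta|^2)$. If $P_K(A_K)=0$, then $Q$ is positive definite by Lemma~\ref{lem:strict}. If $P_K(A_K)>0$, then $Q(0,\cdot)$ is positive definite and $\vartheta\X\to\infty$.

In both cases the right side of \eqref{eq:dP} is eventually at least $c(|\zeta|^2+|\beta|^2+\vartheta\zeta^*\X\zeta)$. Along the sequence this is comparable to $\mathsf D[\theta]$, and $\Pi$ is comparable to $\det\X$. This is a contradiction.
\end{proof}

\section{Supporting operators}\label{sec:support}
By Lemma~\ref{lem:size} we can fix finitely many holomorphic charts, each identified with the ball $B_4\subset\C^n$, such that the balls $B_{1/2}$ cover $X$ and
\begin{equation}\label{eq:trace}
c(1+|A|)\le\tr A+C_*\le C(1+|A|)\qquad(A\in\CC_z).
\end{equation}
Here the trace and the norm are Euclidean in the chart.

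Fix $x\in B_3$ and $A\in\partial\DD_x$. Put $F=dP_x(A)/\Pi$, and let $\Fm$ be its smallest eigenvalue. We write
\[
F\cdot B=F^{i\bar j}B_{i\bar j},\qquad |\theta|_F^2=F^{i\bar j}\theta_i\bar\theta_j,\qquad L=F^{i\bar j}\partial_i\partial_{\bar j}.
\]
Write $F=SS^*$, and let $B^S$ be the Hermitian matrix $\bigl(B(Se_i,\overline{Se_j})\bigr)$. Thus $\tr B^S=F\cdot B$.

\begin{lemma}\label{lem:select}
We have $F\le C\mathsf D$. There is $h_0>0$ with the following property. For $q=(y,T)\in B_4\times GL_n(\C)$ within distance $h_0$ of $q_0=(x,I)$, there are $F_q$ and $\sv_q$, smooth in $q$, with $F_{q_0}=F$, $\sv_{q_0}=F\cdot A$, and
\begin{gather}
F_q\cdot T^*B\ge\sv_q\qquad(B\in\DD_y),\label{eq:support}\\
-CF\le\partial_q^jF_q\le CF,\qquad|\partial_q^j\sv_q|\le C\qquad(0\le j\le2).\label{eq:select}
\end{gather}
\end{lemma}
\begin{proof}
Use a $\chi_x$-unitary frame that diagonalizes $A$. Define $P_q$ by $P_q(T^*B)=P_y(B)$. It is a linear combination of minors of orders $k\le d$, with coefficients of size $O(\varepsilon^{d-k})$ in $C^2$ as functions of $q$.

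The function $(P_q(A+mt\chi_x)-f(y))/(m\Pi)$ has bounded derivatives in $(q,t)$ up to order two. By Proposition~\ref{prop:ell}, its $t$-derivative at $(q_0,0)$ is at least $c$. The implicit function theorem gives a zero $t(q)$ that is bounded in $C^2$, with $|t|\le1$. By continuity, $A_q=A+mt(q)\chi_x$ lies on the boundary of $T^*\DD_y$. Put $F_q=dP_q(A_q)/\Pi$ and $\sv_q=F_q\cdot A_q$. Convexity gives \eqref{eq:support}.

The matrix $A_q$ is diagonal. So the $(i,l)$ entry of $dP_q(A_q)$ is a combination of products of diagonal entries that omit the indices $i$ and $l$. It is $O(\Pi m^2/(\ell_i\ell_l))$ if $i\ne l$, and it is $O(\Pi)$ if $i=l$.

When $\ell_i>2m$ we improve the diagonal bound. Let $A_q^i$ be $A_q$ with its $i$-th entry replaced by $0$. Since $P_q$ is affine in that entry,
\[
\Pi F_q^{i\bar i}=\frac{f(y)-P_q(A_q^i)}{\lambda_i+mt(q)}=O\Bigl(\frac f{\ell_i}+\frac{\Pi m^2}{\ell_i^2}\Bigr).
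\]
The same bounds hold for two derivatives in $q$. Hence $\pm\partial_q^jF_q\le C\mathsf D\le CF$.

Finally, Euler's identity writes $\Pi\sv_q$ as $d\,f(y)$ plus terms of degree less than $d$ in $A_q$. These are $O(\varepsilon\Pi)$, together with two derivatives, and $\pi\le C$.
\end{proof}

We decrease $h_0$ so that $h_0\le1/100$ and $F/2\le F_q\le2F$. We abbreviate $F_y=F_{(y,I)}$ and $\sv_y=\sv_{(y,I)}$. Note that $c\le\tr F\le C$.

\begin{lemma}\label{lem:gain}
Let $|y-x|\le h_0$ and $B\in\partial\DD_y$, and put $\gain=F_y\cdot B-\sv_y\ge0$.
\begin{enumerate}
\item Let $V$ be a vector with $|V|\le2$, and let $\theta$ be a covector with $\theta(V)=1$. Let $\tau\ge B(V,\bar V)+C_0m(B)$, where $C_0$ is a large uniform constant. Then, with constants depending on $|\theta|$,
\begin{equation}\label{eq:gain}
\gain\ge c\,\frac{m(B)^2}\tau-C\tau|\theta|_F^2,\qquad m(B)\le C\sqrt{\tau\gain}+C\tau|\theta|_F .
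\end{equation}
\item $|B^S|\le C\bigl(\gain+m(B)+\Fm|B|\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $B'\in\partial\DD_y$, with associated $m',\ell_i',F'$. In its eigenframe, the Cauchy--Schwarz inequality and Proposition~\ref{prop:ell} give
\[
1\le\sum_i\frac{m'}{\ell_i'}|\theta_i|^2\ \sum_i\frac{\ell_i'}{m'}|V_i|^2\le C|\theta|\,|\theta|_{F'}\frac{B'(V,\bar V)+Cm'}{m'} .
\]
Define $\phi(t)$ for $0\le t\le1$ by $B_t=B+t\tau\Theta-\phi(t)\chi\in\partial\DD_y$. Put $m=m(B)$; for large $C_0$ we have $m\le\tau$.

As long as $\phi\le m/2$, we have $m(B_t)\ge m/2$ and $B_t(V,\bar V)\le2\tau$. The displayed inequality then gives $\phi'\ge cm^2/\tau$. Hence $\phi(1)\ge cm^2/\tau$. Applying \eqref{eq:support} to $B_1$ proves the first inequality in \eqref{eq:gain}. The second follows from the first.

(ii) Since $B+Cm\chi\ge0$ and $F\le2F_y$, we have $|B^S|\le2(\gain+\sv_y)+Cm$. It remains to bound $\sv_y$ from above.

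Take a unit covector $\theta$ with $|\theta|_F^2=\Fm$, and let $\tau=C(|B|+m)$. Proposition~\ref{prop:ell} gives $P_y(B+\tau\Theta)\ge2f$. Also $C\varepsilon\chi\in\CC_y$. By concavity of $P_y^{1/d}$,
\[
\lambda(B+\tau\Theta)+(1-\lambda)C\varepsilon\chi\in\DD_y,\qquad\lambda=2^{-1/d}.
\]
Now \eqref{eq:support} gives $(1-\lambda)\sv_y\le\gain+2\tau\Fm+C\varepsilon$.
\end{proof}

From now until the end of Section~\ref{sec:c2}, $u$ is a smooth solution of
\begin{equation}\label{eq:D}
\omega_u(z)\in\partial\DD_z\quad(z\in X),\qquad\sup_Xu=0 .
\end{equation}
We assume that there are a smooth function $\ul$ and constants $\delta_1,R_1>0$ with
\begin{equation}\label{eq:sub}
\omega_{\ul}-\delta_1\chi+R_1\Theta\in\DD_z\qquad\text{for all $z$ and all unit covectors }\theta .
\end{equation}
Constants may also depend on $\delta_1$, $R_1$, $\|\ul\|_{C^2}$ and $\|\omega_0\|_{C^2}$. At a point $x$ we always take $A=\omega_u(x)$. Applying \eqref{eq:support} to \eqref{eq:sub} gives
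\begin{equation}\label{eq:barrier}
L(\ul-u)\ge2\delta_0-R_0\Fm
\end{equation}
for uniform $\delta_0,R_0>0$.

\begin{lemma}\label{lem:translate}
For $|h|\le h_0$, let $\gain(h)=F_{x+h}\cdot\omega_u(x+h)-\sv_{x+h}\ge0$. There is a real linear function $l$ of $h$ such that, at $x$,
\[
\bigl|L\bigl(u(\cdot+h)-u\bigr)-\gain(h)-l(h)\bigr|\le\tfrac12\gain(h)+C|h|\bigl(|h|+\sqrt{\Fm}\bigr)\bigl(1+|\omega_u(x+h)|\bigr).
\]
\end{lemma}
\begin{proof}
Put $B=\omega_u(x+h)$. Then
\[
L\bigl(u(\cdot+h)-u\bigr)=\gain(h)+(\sv_{x+h}-\sv_x)-F\cdot\bigl(\omega_0(x+h)-\omega_0(x)\bigr)-(F_{x+h}-F)\cdot B .
\]
The two middle terms are linear in $h$ up to $O(|h|^2)$. By \eqref{eq:select}, the last term is at most $C|h||B^S|$ in size.

Apply Lemma~\ref{lem:gain}(ii), and then \eqref{eq:gain} with $\tau=C(1+|B|)$ and $|\theta|_F^2=\Fm$. After decreasing $h_0$, the terms containing $\gain$ are absorbed.
\end{proof}

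\section{The $C^0$ and H\"older estimates}\label{sec:holder}
By Lemma~\ref{lem:size}, $\Delta_{\hat\chi}u\ge-C$ for the Hermitian metric $\hat\chi$ with $\hat\chi^{n-1}=\chi^{d-1}\wedge\Omega$. By \eqref{eq:sub}, at any point where $\omega_u\ge\omega_{\ul}-\frac12\delta_1\chi$, the difference of the two sides is at most $R_1\chi$.

Sz\'ekelyhidi's Alexandrov--Bakelman--Pucci argument \cite[Proposition 10]{Sz} uses only these two facts; see also \cite[Section 6.2]{LX}. It gives $\|u\|_{C^0}\le C$.

The next lemma is proved by doubling the variables, in the manner of Ishii and Lions \cite{IL}.

\begin{lemma}\label{lem:holder}
There is a uniform $\gamma>0$ with $\|u\|_{C^\gamma}\le C$.
\end{lemma}
\begin{proof}
Put $w=\ul-u$ and $D=u(y)-u(x)$. Fix $\eta>0$ with $\eta e^w\le1/4$. On the set $\{D>0\}$, maximize
\[
\log D-\gamma\log\operatorname{dist}(x,y)+\eta e^{w(x)} .
\]
Suppose that the maximum is large. Then $x$ and $y=x+h$ lie in one chart, $|h|$ is small, and $D/|h|$ is large.

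By \eqref{eq:select}, $F_y=S'S'^*$ with $|S'-S|\le C|h|$. Differentiate along the complex lines $t\mapsto(x+tSe_i,\,y+tS'e_i)$ and sum over $i$. The first two derivatives of $\log\operatorname{dist}$ along these lines are bounded. By \eqref{eq:support}, the sum of the Laplacians of $D$ is at least $-C|h|$. The first order condition bounds the squared gradient of $\log D$ by $C\gamma^2+2\eta^2e^{2w}|\partial w|_F^2$. Therefore
\[
\eta e^w\bigl(Lw+\tfrac12|\partial w|_F^2\bigr)\le C\gamma+C|h|/D .
\]

For small $\gamma$ and large $D/|h|$, the bracket is at most $\delta_0$. Then \eqref{eq:barrier} gives $\Fm\ge\delta_0/R_0$ and $|\partial w|_F\le C$. So $|\nabla u(x)|\le C$. The first order condition in $x$ now gives $\gamma/|h|\le C/D+C$. Hence $D/|h|\le C/\gamma$, which is a contradiction.
\end{proof}

\section{The $C^{1,\alpha}$ estimate}\label{sec:c1a}
Fix a smooth radial function $\kappa\ge0$ of integral $1$ with $\{\kappa>0\}=B_1$. Put
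\[
\kappa_\rho=\rho^{-2n}\kappa(\cdot/\rho),\qquad u_\rho=u*\kappa_\rho,\qquad U(x,\rho)=u_\rho(x)-u(x).
\]
For $0<\alpha\le1/2$ let
\[
\M_\alpha=\sup\ \rho^{1-2n-\alpha}\int_{B_\rho(x)}(1+|\omega_u|),
\]
where the supremum is taken over all charts, $|x|\le3$ and $\rho\le1/2$.

\begin{proposition}\label{prop:c1a}
There are uniform constants $\alpha>0$ and $C$ such that $\M_\alpha\le C$ and $\|u\|_{C^{1,\alpha}}\le C$.
\end{proposition}

\subsection{Rescaled solutions}
We have $U(x,\rho)=\int K_\rho(h)\Delta u(x+h)\,dh$, where $K_\rho$ is supported in $\overline{B_\rho}$ and $0\le K_\rho\le C|h|^{2-2n}$. Moreover $K_\rho\ge c|h|^{2-2n}$ on $B_{\rho/2}$. By \eqref{eq:trace},
\begin{equation}\label{eq:compare}
c\int_{B_{\rho/2}}\frac{1+|\omega_u(x+h)|}{|h|^{2n-2}}\,dh\le U(x,\rho)+C\rho^2\le C\int_{B_\rho}\frac{1+|\omega_u(x+h)|}{|h|^{2n-2}}\,dh .
\end{equation}
The function $K_{2\rho}-K_\rho$ is smooth. Summing over dyadic scales gives, uniformly in $\alpha$,
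\begin{equation}\label{eq:morrey}
|u-u_\rho|+\rho|\nabla(u_\rho-u_{2\rho})|+\rho^2|D^2u_\rho|\le C\M_\alpha\rho^{1+\alpha}\qquad(|x|\le5/2,\ \rho\le1/8).
\end{equation}
So a bound for $\M_\alpha$ implies a $C^{1,\alpha}$ bound. Integrating Lemma~\ref{lem:translate} against $\kappa_\delta$, for $\delta\le h_0$, gives
\begin{equation}\label{eq:LU}
LU(\cdot,\delta)\ge\tfrac12\int\kappa_\delta\,\gain-C\delta\bigl(\delta+\sqrt{\Fm}\bigr)\mathsf A_\delta,\qquad
\mathsf A_\delta=\int\kappa_\delta(h)\bigl(1+|\omega_u(x+h)|\bigr)dh .
\end{equation}
By \eqref{eq:compare} and Lemma~\ref{lem:holder}, $\delta^2\mathsf A_\delta\le C\delta^\gamma$.

Suppose that the proposition is false. Then there is a sequence of solutions, with uniform data, and exponents $\alpha\to0$, such that $\M=\M_\alpha\to\infty$. We suppress the index of the sequence. For $|x|\le2$ and $r\le e^3\M^{-1/2}$ define
\begin{gather*}
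s=\M r^\alpha,\qquad W(h)=\frac{u(x+rh)-u(x)}{sr},\qquad \nu=\frac{\sqrt{\Fm}}r,\qquad g(h)=\frac{\gain(rh)}{sr},\\
\mathsf a(h)=\frac rs\bigl(1+|\omega_u(x+rh)|\bigr),\qquad\beta(h)=\frac{m(\omega_u(x+rh))}s,\qquad \mathsf n(h)=\beta(h)+\frac{|\omega_u(x+rh)^S|}s .
\end{gather*}
Note that $r\to0$ and $r/s\to0$.

We only use radii and points of size at most $R$, where $R\to\infty$ so slowly that $R^\alpha\le2$ and $R\M^{-1/2}\to0$. In this range, \eqref{eq:morrey} gives
\begin{equation}\label{eq:Z}
\int_{B_\rho(p)}\mathsf a\le C\rho^{2n-1},\qquad|W-W_\rho|\le C\rho,\qquad|\nabla(W_\rho-W_{2\rho})|\le C,\qquad|D^2W_\rho|\le\frac C\rho .
\end{equation}
Summing over dyadic scales gives $|\nabla W_\rho(h)-\nabla W_\rho(h')|\le C\log(2+|h-h'|/\rho)$. The even part $\tW(h)=W(h)+W(-h)-2W(0)$ therefore satisfies
\begin{equation}\label{eq:even}
|\tW(h)|\le C|h|,\qquad|\nabla\tW_\rho(h)|\le C\log\Bigl(2+\frac{|h|}\rho\Bigr),\qquad
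|\tW(h)-\tW(h')|\le C|h-h'|\log\Bigl(2+\frac{|h|+|h'|}{|h-h'|}\Bigr).
\end{equation}
Modulo affine functions, the functions $W$ are precompact in $C^0_{\rm loc}$.

The operator $L$ always acts on $x$, with $r$ fixed. Lemma~\ref{lem:translate} becomes
\begin{equation}\label{eq:LW}
|LW(h)-g(h)-l(h)|\le\tfrac12g(h)+C|h|(|h|+\nu)\,\mathsf a(h),
\end{equation}
with $l$ linear. Put $\GG_R=\int_{B_R}g$. Lemma~\ref{lem:gain} gives
\begin{equation}\label{eq:n}
\mathsf n\le C(\beta+rg+r\nu^2\mathsf a),\qquad\int_{B_R}\beta\le C_R\bigl(\sqrt{\GG_R}+\nu\bigr).
\end{equation}

\subsection{Correctors}
Call a real test function $\varphi$ \emph{balanced} if it is orthogonal to all affine functions, and put $w_\varphi=\int W\varphi$. Then
\begin{equation}\label{eq:dw}
\partial_xw_\varphi=r^{-1}\int\varphi\,\partial W .
\end{equation}

Let $\mathring W$ be the projection of $W$ onto the orthogonal complement of the affine functions in $L^2(B_R)$. It is bounded by $C_R$. Put
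\[
\QQ_R=\int_{B_R}|\partial_x\mathring W|_F^2,\qquad\Psi^R=\int_{B_R}\mathring W^2+C_R'\int W\kappa_{2R}.
\]
Choose $C_R'$ so that $2\mathring W\mathbf 1_{B_R}+C'_R\kappa_{2R}\ge2\cdot\mathbf 1_{B_R}$. This kernel annihilates $l$. So $\Psi^R$ is bounded, and \eqref{eq:LW} gives
\begin{equation}\label{eq:PsiR}
L\Psi^R\ge\QQ_R+\GG_R-C_R(1+\nu).
\end{equation}

A \emph{cylinder function} $\mathsf p$ is a smooth function of finitely many $w_\varphi$ with $\varphi$ balanced. If these $\varphi$ are supported in $B_R$, then
\begin{equation}\label{eq:cyl}
|\mathsf p|\le C,\qquad|\partial_x\mathsf p|_F^2+|L\mathsf p|\le C(\QQ_R+\GG_R+1+\nu).
\end{equation}

\begin{lemma}\label{lem:nu}
Given $c_0>0$, there are $R$ and $C$ with the following property. If $\int W\kappa_\lambda\ge c_0$ for some $\lambda\in[e^{-2},e^2]$, then $\nu^2\le C\QQ_R$.
\end{lemma}
\begin{proof}
Put $\varphi=\kappa_\lambda-\kappa_\iota-b(\kappa_R-\kappa_{R/2})$, where $b=O(R^{-2})$ is chosen so that the second moment of $\varphi$ vanishes. By \eqref{eq:Z}, $\int W\varphi\ge c_0-C\iota-C/R\ge c_0/2$ for small $\iota$ and large $R$.

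We have $\varphi=\Delta\psi$, where $\psi$ is radial, supported in $\overline{B_R}$, and of mean zero. The first derivatives $\psi_a$ are balanced, and $|\int\psi_a\,\partial W|\ge c$ for some $a$. Now use \eqref{eq:dw}.
\end{proof}

We construct two countable collections of sequences $(\Psi_k)$. Each sequence satisfies, for some $R$ and $C$ independent of $k$,
\begin{equation}\label{eq:tame}
|\Psi_k|\le C,\qquad L\Psi_k\ge\KK_k-C(\QQ_R+\GG_R+1+\nu),\qquad\KK_k\ge0 .
\end{equation}
The middle inequality is understood for a smooth function touching $\Psi_k$ from below at the point in question. Fix a dense sequence $(\varphi_i)$ in the space of real test functions of mean zero. Their first derivatives are balanced.

\medskip\noindent\emph{Correctors of the first kind.}
Let $M(W)$ be the matrix with entries $M_{ia}=\int\varphi_i\,\partial_{\bar a}W$; it has $n$ columns. Let $\mathsf p$ be the real or imaginary part of one of its minors, and put
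\[
\Psi_k=(16^{-k}+\mathsf p^2)^{1/2},\qquad\KK_k=16^{-k}\Psi_k^{-3}|\partial_x\mathsf p|_F^2 .
\]
Then \eqref{eq:tame} follows from \eqref{eq:cyl}.

\medskip\noindent\emph{Correctors of the second kind.}
Write $D_Y$ for the real directional derivative along $Y\in\C^n=\R^{2n}$. Let $\mathsf G_j$ be the symmetric operator of the quadratic form
\[
Y\mapsto\sum_{i\le j}\Bigl(\int\varphi_i\,D_{\ii Y}W\Bigr)^2 .
\]
Fix a cutoff function $0\le\vartheta\le1$ supported in $(-1,1)$ with $\vartheta(0)=1$. For positive integers $j,j'$ and a rational vector $Y_0$ with $|Y_0|\le2$, put
\[
V=V(W)=\vartheta(j'\mathsf G_j)Y_0 .
\]
This is a vector valued cylinder function, and $|V|\le2$.

For large $k$ let $J=8^k$. Let $\mathsf m_J$ be the probability measure proportional to $\frac{d\rho}\rho\frac{dt}t$ on the set
\[
1\le\rho\le\exp(8^J),\qquad2^J\le t/\rho\le4^J .
\]
Put $\rho'=J^2\rho$ and $q=q(p)=\nabla\tW_{\rho'}(p)$, and define
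\begin{gather*}
H(p)=\tW_\rho(p)+\tW_{2\rho'}(p)-2q\cdot(p-tV)+\rho|q|^2-\frac{|p-tV|^2}\rho,\\
\Psi_k=\int\frac\rho{t^2}\ \max_{|p-tV|\le\rho\sqrt J}H(p)\ d\mathsf m_J .
\end{gather*}

\begin{lemma}\label{lem:steer}
Every maximizer $p$ satisfies $|p-tV|\le C\rho\log J$. For a measurable choice of maximizers, \eqref{eq:tame} holds with
\[
\KK_k=\frac12\int\frac\rho{t^2}\Bigl(\int\mathsf k_{p,\rho}\,g\Bigr)d\mathsf m_J,\qquad\mathsf k_{p,\rho}=\kappa_\rho(\cdot-p)+\kappa_\rho(\cdot+p).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Z} and \eqref{eq:even}, we have $|q|\le CJ$, $|H|\le Ct$ and $\nabla H=-2(p-tV)/\rho+O(\log J)$. This gives the first claim and the bound for $\Psi_k$.

The maximizers lie well inside the ball. So freezing them gives a smooth lower barrier for $\Psi_k$. With $p$ frozen,
\[
LH=\int\mathsf k'\,L\tW+2\rho|\partial_xq|_F^2+4t\operatorname{Re}\langle\partial_xq,\partial_xV\rangle_F-\frac{2t^2}\rho|\partial_xV|_F^2+2t\Bigl(q+\frac{p-tV}\rho\Bigr)\cdot LV ,
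\]
where
\[
\mathsf k'(p+\cdot)=\kappa_\rho+\kappa_{2\rho'}-2\bigl(\rho q-(p-tV)\bigr)\cdot\nabla\kappa_{\rho'} .
\]
The last term of $\mathsf k'$ is $O(J^{-1}\rho'^{-2n})$ and is supported in $\overline{B_{\rho'}}$. For large $J$ it is therefore dominated by $\kappa_{2\rho'}$. So $\kappa_\rho\le\mathsf k'(p+\cdot)\le\kappa_\rho+2\kappa_{2\rho'}$.

The linear term of \eqref{eq:LW} cancels in $\tW$. With \eqref{eq:Z} we get
\[
\int\mathsf k'L\tW\ge\tfrac12\int\mathsf k_{p,\rho}\,g-Ct(t+\nu)/\rho .
\]
Since $J\le t/\rho$, the remaining terms of $LH$ are at least $-C(t^2/\rho)(|\partial_xV|_F^2+|LV|)$. Multiply by $\rho/t^2$, integrate, and use \eqref{eq:cyl}.
\end{proof}

\noindent\emph{The total corrector.}
Enumerate the sequences of both kinds as $(\Psi_{i,k})_k$. Add to all members of the $i$-th sequence a fixed multiple of a suitable $\Psi^R$. By \eqref{eq:PsiR}, this removes $\QQ_R+\GG_R$ from \eqref{eq:tame}. Choose positive weights $\epsilon_R$ and $\epsilon_i'$, for $R,i\in\mathbb N$, so small that every partial sum of
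\[
\Psi=\sum_R\epsilon_R\Psi^R+\sum_{i,k}\epsilon_i'2^{-k}\Psi_{i,k}
\]
satisfies
\begin{equation}\label{eq:total}
|\Psi|\le1,\qquad L\Psi\ge\RR-1-\nu,\qquad\RR:=\sum_R\epsilon_R(\QQ_R+\GG_R)+\sum_{i,k}\epsilon_i'2^{-k}\KK_{i,k}.
\end{equation}
For each solution in our sequence we keep only finitely many terms, all within the range of \eqref{eq:Z}. We do this in such a way that every term is eventually kept.

\subsection{The maximum point}
We choose constants $N,\Lambda,\delta,\eta$ in this order. They do not depend on the member of the sequence, and they satisfy $\eta\le1/8$ and $100\Lambda|U(\cdot,\delta)|\le1$. The last condition is possible by Lemma~\ref{lem:holder}. Consider
\[
\mathcal T=\log\frac{U(x,\varrho)}{\M\varrho^{1+\alpha}}+\Lambda(\ul-u)-N|x|^2+\frac{e^{100\Lambda U(x,\delta)}}{100}+\eta\Bigl(e^{\Psi(x,r)}-\log^2\frac\varrho r\Bigr).
\]
We maximize over all charts and over the set where $|x|\le2$, $0<\varrho\le\M^{-1/2}$, $|\log(\varrho/r)|\le3$ and $U>0$. The last two terms of $\mathcal T$ are together bounded by $2$. The maximum exists, because $U=O(\varrho^2)$ for each fixed solution.

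By \eqref{eq:compare}, a nearly extremal ball for $\M$ has radius at most $C\M^{-2/3}$. It gives a point with $|x|\le1/2$ at which $U\ge c\M\varrho^{1+\alpha}$. Hence, at the maximum,
\begin{equation}\label{eq:c0}
U(x,\varrho)\ge c_0\M\varrho^{1+\alpha},\qquad c_0=c_0(N,\Lambda),
\end{equation}
and so $\varrho\le C\M^{-2/3}$. Comparing with the choice $r=\varrho$ gives $|\log(\varrho/r)|<2$.

By \eqref{eq:compare}, passing to another chart and multiplying $\varrho$ by a fixed constant lowers the first term of $\mathcal T$ by at most a uniform constant. So we can fix $N$, independently of $\Lambda$, such that $|x|<2$ at the maximum. The maximum is then interior. Lemma~\ref{lem:nu} gives $\nu^2\le C\RR$ there.

We keep $r$ fixed and let the radius vary as $\varrho(x')=\varrho\,|e^{v\cdot(x'-x)}|$. The covector $v$ is defined by
\[
\Bigl(\frac{1+\alpha}2+\eta\log\frac\varrho r\Bigr)v=\Lambda\,\partial(\ul-u_\delta)-N\,\partial|x|^2 .
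\]
Thus $|v|\le v_0(N,\Lambda,\delta)$. Put $w(x')=U(x',\varrho(x'))$. The first order condition at the maximum is
\[
\partial\log w=-\Lambda\bigl(1+e^{100\Lambda U(x,\delta)}\bigr)\partial U(\cdot,\delta)-\eta e^\Psi\partial\Psi .
\]
Consequently
\[
|\partial\log w|_F^2\le28\Lambda^2|\partial U(\cdot,\delta)|_F^2+\eta e^\Psi|\partial\Psi|_F^2 .
\]
The second derivatives of the two exponentials in $\mathcal T$ absorb this quantity. Also $\log\varrho(x')$ is pluriharmonic. Using \eqref{eq:barrier}, \eqref{eq:LU} and \eqref{eq:total}, we obtain
\[
0\ge\frac{Lw}w+2\Lambda\delta_0-CN-C\Lambda\delta^\gamma+\frac\eta{2e}\RR-\eta\,C(c_0,v_0)-C(\Lambda,\delta)\,r\nu .
\]
Choose $\Lambda$ large, then $\delta$ small, and then $\eta$ small. This gives
\begin{equation}\label{eq:key}
1+c\RR\le-\frac{Lw}w+o(1).
\end{equation}
From now on constants may depend on all four choices.

We compute $Lw$. Since $\kappa$ is radial,
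\[
w(x')=\int\kappa(h)\bigl[u(x'+\varrho e^{v\cdot(x'-x)}h)-u(x')\bigr]dh .
\]
For fixed $h$, the map inside $u$ is holomorphic in $x'$. At $x$ it takes the value $y=x+\varrho h$ and has differential $T=I+\varrho\,h\otimes v$. Put $q=(y,T)$ and $B=\omega_u(y)$. By \eqref{eq:support},
\[
F\cdot T^*B\ge\sv_q-(F_q-F)\cdot T^*B .
\]
By \eqref{eq:select},
\[
F_q-F=S\bigl(\varrho\,\mathsf b(h)+O(\varrho^2)\bigr)S^*,
\]
where $\mathsf b$ is a bounded real linear function of $h$ with values in the Hermitian matrices.

The terms that come from $\sv_q$ and $\omega_0$ are linear in $h$ up to $O(\varrho^2)$, and their linear parts integrate to zero. The Cauchy--Schwarz inequality for the semipositive form $B+Cm(B)\chi$ shows that
\[
s^{-1}|(T^*B)^S-B^S|\le C\bigl(\sqrt{r\,\mathsf a\,\mathsf n}+r\mathsf a+r\mathsf n\bigr),
\]
where the right side is evaluated at $\varrho h/r$. By \eqref{eq:c0}, $w$ is comparable to $sr$. With \eqref{eq:Z} and \eqref{eq:n} we conclude that
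\begin{equation}\label{eq:moment}
-\frac{Lw}w\le C\Bigl|\int\kappa(h)\tr\Bigl(\mathsf b(h)\,\frac{\omega_u(x+\varrho h)^S}s\Bigr)dh\Bigr|+o(1)(1+\RR).
\end{equation}

By \eqref{eq:n}, the right side is at most $C\sqrt{1+\RR}+o(1)\RR$. So \eqref{eq:key} shows that
\begin{equation}\label{eq:bounded}
\RR\le C
\end{equation}
along the sequence. In particular $\nu$, and each of $\QQ_R$, $\GG_R$ and $\int_{B_R}\mathsf n$, stays bounded.

\subsection{The limit profile}
Pass to a subsequence along which $S$, $\mathsf b$ and $\varrho/r$ converge. We may also assume that $W\to W^\infty$ modulo affine functions, and that $\omega_u(x+r\,\cdot)^S/s$ converges weakly to a matrix valued measure.

The limit $W^\infty$ satisfies the last three bounds of \eqref{eq:Z}, and \eqref{eq:even}, on all of $\C^n$. It is plurisubharmonic, because the complex Hessian of $W$ is at least $-Cr\beta-Cr/s$.

Fix $\zeta\in\C^n$ and put $\xi=S\zeta\to\xi^\infty$. Let $\phi$ be the weak limit of $\omega_u(x+r\,\cdot)(\xi,\bar\xi)/s$. We shall prove that
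\begin{equation}\label{eq:claim}
\phi\text{ is constant for every }\zeta .
\end{equation}
Since $\int\kappa\,\mathsf b=0$, the right side of \eqref{eq:moment} then tends to zero. This contradicts \eqref{eq:key} and proves Proposition~\ref{prop:c1a}.

\medskip\noindent\emph{Step 1: $\phi$ is a derivative of $W^\infty$, up to a constant.}
By \eqref{eq:dw} and \eqref{eq:bounded}, $\int\varphi\,\partial_{\bar\xi}W=O(r)$ for every balanced $\varphi$. So the derivative of $W^\infty$ along $\bar\xi^\infty$ is affine. The last bound in \eqref{eq:Z} shows that it is constant. Thus $\bar\xi^\infty$ lies in the kernel of $M^\infty=M(W^\infty)$.

The derivative of $M(W)$ in the variable $x$ along $\xi$ has bounded entries. We may assume that it converges entrywise to a matrix $\dot M$. Since $r/s\to0$ and the $\varphi_i$ have mean zero,
\[
\dot M\,\bar\xi^\infty=\Bigl(\int\varphi_i\,\phi\Bigr)_i .
\]

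Suppose that this vector is not in the image of $M^\infty$, and let $a<n$ be the rank of $M^\infty$. The tangent space to the matrices of rank $a$ consists of the matrices that send the kernel into the image, and it is cut out by the differentials of the $(a+1)$-minors. We apply this to a large finite set of rows. It yields an $(a+1)$-minor that vanishes at $M^\infty$ and has nonzero derivative along $\dot M$.

For the real or imaginary part $\mathsf p$ of this minor we have $\mathsf p\to0$ and $\liminf|\partial_x\mathsf p|_F>0$. The associated correctors of the first kind then satisfy $\liminf\KK_k\ge c\,4^k$ for all large $k$. This contradicts \eqref{eq:bounded}.

Hence $\phi=\partial_{\bar Z}W^\infty+\text{const}$ for some $Z\in\C^n$. Both $\phi$ and $W^\infty$ are real, and $2\partial_{\bar Z}=D_Z+\ii D_{\ii Z}$. So $Z$ belongs to the real subspace
\[
E=\{Y:D_{\ii Y}W^\infty\text{ is constant}\}.
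\]
Assume from now on that \eqref{eq:claim} fails. After rescaling $Z$,
\begin{equation}\label{eq:phi}
\phi=b\,D_ZW^\infty+\text{const},\qquad b>0,\quad Z\in E,\quad|Z|=1,\quad D_ZW^\infty\text{ not constant}.
\end{equation}
For $Y\in E$ we have $D_Y^2W^\infty=4\partial_Y\partial_{\bar Y}W^\infty\ge0$. So $W^\infty$ is convex along every direction of $E$.

\medskip\noindent\emph{Step 2: $\phi$ stays away from zero far along a ray.}
By \eqref{eq:Z}, the increments of $W^\infty$ over two parallel segments of length $t$, at a fixed offset, differ by $O(\log t)$. If $W^\infty$ were affine on every line parallel to $Z$, these lines would all have the same slope. This contradicts \eqref{eq:phi}.

So on one such line $W^\infty$ is convex and not affine, and its second differences grow linearly. By the same comparison, $\tW^\infty(tZ)\ge2c_1t$ for large $t$, with $c_1>0$.

For large $j$ the kernel of $\mathsf G_j(W^\infty)$ is $E$. For large $j'$, the vector $V=V(W^\infty)$ is then the orthogonal projection of $Y_0$ onto $E$. So we can fix a sequence of correctors of the second kind for which $V\in E$ and $V$ is as close to $Z$ as we wish. In particular we can assume that $D_VW^\infty$ is not constant.

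Let $(\rho,t)$ be in the support of $\mathsf m_J$, and let $|p-tV|\le C\rho\log J$. If $|V-Z|$ is small and $J$ is large, then convexity along $Z$ and \eqref{eq:even} give
\[
D_Z\tW^\infty_\rho(p)\ge\frac{\tW_\rho^\infty(p)-\tW_\rho^\infty(p-tZ)}t\ge c_1 .
\]
By \eqref{eq:phi}, the averages of $\phi$ against $\kappa_\rho(\cdot-p)$ and $\kappa_\rho(\cdot+p)$ differ by at least $bc_1$. So \eqref{eq:n} gives
\begin{equation}\label{eq:beta}
\liminf\int\mathsf k_{p,\rho}\,\beta\ge c_2>0,
\end{equation}
where $c_2$ does not depend on $J,\rho,t,p$.

\medskip\noindent\emph{Step 3: $W^\infty$ is almost affine along most of the ray.}
Put $\bar\rho=C\rho\log J$ with $C$ large, and define
\[
y_0(t)=\tW^\infty(tV),\qquad y_\rho(t)=\tW^\infty_{\bar\rho}(tV).
\]
Both functions are convex, and $|y_\rho-y_0|\le C\bar\rho$. Since $0\le y_0\le Ct$, the measure $y_0''$ has mass at most $C$ on $(0,\infty)$.

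Let $\psi\ge0$ be a cutoff function that equals $1$ on $[2^J\rho,4^J\rho]$, is supported in $I_\rho=[2^{J-1}\rho,2\cdot4^J\rho]$, and satisfies $\int|(t\psi)''|\le C$. Integrating $t\psi\,(y_\rho-y_0)''$ by parts twice gives
\[
\int_{2^J\rho}^{4^J\rho}\frac{t^2}\rho\,y_\rho''\,\frac{dt}t\le C\log J+C\,4^J\,y_0''(I_\rho).
\]
Moreover $\int y_0''(I_\rho)\,d\rho/\rho\le CJ$, and $\log\rho$ ranges over an interval of length $8^J$. Therefore
\[
\int\frac{t^2}\rho\,y_\rho''(t)\,d\mathsf m_J\le\frac{C\log J}J .
\]

For $p$ as in Step 2 we have $\kappa_\rho(\cdot-p)\le C(\log J)^{2n}\kappa_{\bar\rho}(\cdot-tV)$. Hence there is a set of pairs $(\rho,t)$, of $\mathsf m_J$-measure at least $1/2$, on which
\begin{equation}\label{eq:flat}
D_V^2\tW^\infty_\rho(p)\le\theta_J\frac\rho{t^2}\quad\text{for all such }p,\qquad\theta_J=\frac{C(\log J)^{2n+1}}J .
\end{equation}

\medskip\noindent\emph{Step 4: the contradiction.}
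The function $D_VW^\infty$ is not constant, so by \eqref{eq:Z} it is not affine. Choose a balanced $\varphi$ with $\int\varphi\,D_VW^\infty\ne0$. Let $\theta$ be the multiple of the covector $\int\varphi\,\partial W$ that satisfies $\theta(V)=1$. Then $|\theta|\le C$. By \eqref{eq:dw} and \eqref{eq:bounded}, $|\theta|_F\le Cr$.

Put
\[
\tilde\tau=\frac rs\,\omega_u(x+r\,\cdot)(V,\bar V)+C_0r\beta .
\]
This converges weakly to $\frac14D_V^2W^\infty$. Inequality \eqref{eq:gain} becomes $\beta\le C\sqrt{\tilde\tau g}+C\tilde\tau$. So
\[
\int\mathsf k_{p,\rho}\,\beta\le C\Bigl(\int\mathsf k_{p,\rho}\,\tilde\tau\int\mathsf k_{p,\rho}\,g\Bigr)^{1/2}+C\int\mathsf k_{p,\rho}\,\tilde\tau ,
\]
where $C$ does not depend on $J,\rho,t,p$.

Fix a pair $(\rho,t)$ for which \eqref{eq:flat} holds. Every limit point of the maximizers in Lemma~\ref{lem:steer} is a point $p$ as in Step 2. For large $J$, \eqref{eq:beta} and \eqref{eq:flat} therefore give
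\[
\liminf\frac\rho{t^2}\int\mathsf k_{p,\rho}\,g\ge\frac c{\theta_J}.
\]
By Fatou's lemma, $\liminf\KK_k\ge c/\theta_J\ge4^k$ for all large $k$. This contradicts \eqref{eq:bounded}. So \eqref{eq:claim} holds, and Proposition~\ref{prop:c1a} is proved.\qed

\section{The $C^2$ and higher order estimates}\label{sec:c2}
In this section $\varepsilon=1$ and $f=0$, so that $m\ge1$ and $\pi=0$. Once $u$ is bounded in $C^{1,\alpha}$, there is a barrier of small oscillation, and we can afford to lose a constant in the third order terms. Barriers of small oscillation were used for real Hessian equations by Chou and Wang \cite{CW}.

\begin{proposition}\label{prop:c2}
We have $|\omega_u|\le C$. For every $k$, the norm $\|u\|_{C^k}$ is bounded in terms of the constants in \eqref{eq:sub} and finitely many derivatives of the data.
\end{proposition}
\begin{proof}
Write $A=\omega_u$ in a chart. The function $\gain(h)$ has a minimum at $h=0$. Its first derivatives, together with \eqref{eq:select} and Lemma~\ref{lem:gain}(ii), give
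\[
|L\partial u|\le C(1+|A^S|)\le Cm .
\]

Put $\mathsf T^2=\sum_{a,b}|\partial A_{a\bar b}|_F^2$, and let $V$ be a unit vector. Since $\partial_VA_{i\bar j}=\partial_iA_{V\bar j}+O(1)$, we have $|(\partial_VA)^S|\le C(\mathsf T+1)$. So $\partial_V\partial_{\bar V}\gain(0)\ge0$ gives
\[
L(A_{V\bar V})\ge-C(\mathsf T+|A|+1).
\]
Let $\Xi=|A|^2+C_1(\tr A+C_*)^2$. By \eqref{eq:trace}, for large $C_1$ its differential in $A$ is positive definite. Hence
\[
L\Xi\ge c\mathsf T^2-C\sqrt\Xi\,(\mathsf T+\sqrt\Xi)\ge-C\Xi .
\]

Put $\phi=\delta^{-1}U(\cdot,\delta)+\eta|\partial u|^2$. By Proposition~\ref{prop:c1a}, $|\phi|\le1/4$ when $\delta$ and $\eta$ are small. Maximize
\[
\log\Xi-N|x|^2-\tfrac12\log(1-2\phi)
\]
over all charts and $|x|\le2$. The functions $\Xi$ of different charts are comparable, so for a uniform $N$ the maximum is interior. There the convexity of the last term absorbs $|\partial\log\Xi|_F^2$, up to $CN^2$. This gives $L\phi\le C_2$, with $C_2$ independent of $\delta$ and $\eta$.

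We may assume that $\lambda_1\ge1$ at this point. By Proposition~\ref{prop:ell} and Lemma~\ref{lem:select},
\[
L|\partial u|^2\ge cm^2-C,\qquad\Fm\le Cm^2/\lambda_1^2 .
\]
By \eqref{eq:gain} and Jensen's inequality, $\int\kappa_\delta\gain\ge c/\mathsf A_\delta-C\mathsf A_\delta\Fm$. Also $\mathsf A_\delta\le C\delta^{\alpha-1}$. So \eqref{eq:LU} gives
\[
L\phi\ge c\,\delta^{-\alpha}-C-C_\delta\,m/\lambda_1+c\eta\,m^2 .
\]
Choose $\delta$ so that $c\delta^{-\alpha}-C>C_2$. Then $\lambda_1\le C_\delta/(c\eta)$ at the maximum point, and $\Xi$ is bounded everywhere.

The operator $\Phi$ is smooth and concave. By Proposition~\ref{prop:ell} it is uniformly elliptic on bounded sets of forms. The Evans--Krylov estimate in the form of \cite{TWWY} gives a $C^{2,\alpha'}$ bound, and Schauder theory gives the rest.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}
For an elliptic operator $L$ on $X$ with no term of order zero, the map $(w,b)\mapsto Lw-b$ is an isomorphism on the usual H\"older spaces, with $w$ taken modulo constants; see \cite[Section 7]{LX}. This gives openness in the continuity arguments below.

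\begin{proof}[Proof of Theorem~\ref{thm:herm}]
Comparing at a maximum of $v-v'$ gives $\min\Phi(\omega_v)\le\max\Phi(\omega_{v'})$ for all $v,v'$. So $\sigma$ is finite. If (i) holds, then $c=\sigma=\sup_v\min\Phi(\omega_v)$. Since $\Phi$ is strictly elliptic, $u$ is itself a subsolution at $\sigma$. Uniqueness follows from the strong maximum principle.

Assume (ii). By compactness, $\ul$ is a subsolution at $\sigma+\iota$ for some $\iota>0$. Choose $v$ such that $H=\Phi(\omega_v)$ satisfies $H<\sigma+\iota$. Following \cite{GS1,LX}, consider the path
\[
\Phi(\omega_{u_t})=\rho_t:=(1-t)H+c_t,\qquad0\le t\le1 .
\]
It is solved at $t=0$ by $(v,0)$. The maximum principle for $u_t-v$ gives $t\min H\le c_t\le t\max H$. Hence $\rho_t<\sigma+\iota$.

So \eqref{eq:sub} holds uniformly for the backgrounds $\omega_0-\rho_t\chi$. Proposition~\ref{prop:c2} gives closedness, and at $t=1$ we obtain (i).
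\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
By Lemma~\ref{lem:cone}, condition (ii) says that $\ul$ is a subsolution at $0$. So (i) implies (ii). For the converse we use the path of \cite{FM3,LX}. Put
\[
b(t)=\int_XP_z(\omega_{\ul}+t\chi)\,\chi^d\wedge\Omega\Big/\int_X\chi^d\wedge\Omega .
\]
By Stokes' theorem, $\ul$ may be replaced here by any smooth function. Hence $b(0)=0$. Lemma~\ref{lem:cone} gives $b'>0$ on $[0,\infty)$, because $\partial_\chi P$ is a sum of terms $P_H$ with $H$ a hyperplane.

For $t\ge0$ the polynomial $p_z-b(t)$ satisfies Assumption~\ref{ass}. Let $\Phi^t$ be its operator, and consider the equation
\[
\Phi^t(\omega_u+t\chi)=c .
\]
Integration shows that any solution has $b(t-c)=b(t)$. So $c=0$ if $c\le t$, and also if $|c|$ is small.

For large $t$ the largest root of $p_z-b(t)$ is $t+O(1)$. Therefore $\Phi^t(\omega_0+t\chi)$ is bounded, and so is the slope. The condition in Lemma~\ref{lem:cone} does not involve the constant coefficient. So for large $t$, $\ul$ is a subsolution at the slope. Theorem~\ref{thm:herm} gives a solution for one large value $t=t_1$, and it has $c=0$.

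The set of $t\in[0,t_1]$ for which there is a solution with $c=0$ is open, by the integration argument above. It is closed by Proposition~\ref{prop:c2}. So it contains $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Take $p(s)=s^d-s^{d-2}$. It satisfies Assumption~\ref{ass}, and $r_{d-1}=0$. Let $P$ and $\CC$ belong to $p^\varepsilon(s)=s^d-\varepsilon^2s^{d-2}$.

For a fixed $\delta_1>0$ and all small $\varepsilon$, the form $\omega_0-\delta_1\chi$ lies in the interior of $\CC$. We may also assume that $P_H(\omega_0-\delta_1\chi)\ge c$ for all hyperplanes $H$. So \eqref{eq:sub} holds with $\ul=0$, uniformly in $\varepsilon$, whenever $f$ is bounded. Put $e^{G_0}=P(\omega_0)$ and consider the path
\[
P(\omega_{u_t})=e^{(1-t)G_0+tG+c_t},\qquad\omega_{u_t}\in\CC .
\]
The maximum principle gives $|c_t|\le\sup|G-G_0|$.

For fixed $\varepsilon$, the polynomials $p^\varepsilon-e^{(1-t)G_0+tG+c_t}$ lie in a compact family satisfying Assumption~\ref{ass}. So Proposition~\ref{prop:c2} closes the path, and this proves (i). When $d=2$, the same argument with $s^2$ in place of $p^\varepsilon$ proves (iii).

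Proposition~\ref{prop:c1a}, applied with $f=e^{G+c_\varepsilon}$, gives the uniform bound in (ii). Along a subsequence, $u_\varepsilon-\sup u_\varepsilon\to u$ in $C^1$ and $c_\varepsilon\to c$. By Lemma~\ref{lem:RN}, the operators $\Phi$ of $p^\varepsilon-e^{G+c_\varepsilon}$ converge locally uniformly to the operator $\Phi^0$ of $s^d-e^{G+c}$.

Hence $u\in C^{1,\alpha}$ is a viscosity solution of $\Phi^0(\omega_u)=0$, which is equation \eqref{eq:hom}. In the closed case, integrating the equations gives $c=0$.
\end{proof}

\end{document}
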